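\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\topic}[1]{\bigskip\noindent\underline{\bf #1:}\par\nobreak\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Rotating Black Holes in Gravity with Topological Terms}

\vspace{25pt}

\underline{ABSTRACT}
\end{center}

We consider Einstein gravity with arbitrary gravitational Chern-Simons terms in $D=4k+3$ dimensions. We evaluate the Chern-Simons action of the general Kerr-AdS metric in closed form. This gives the first-order correction to the free energy at any temperature and with all angular velocities independent, including the asymptotically flat case. The result is an elementary factor times the anomaly polynomial, with the curvature eigenvalues replaced by the angular velocities and by $\ii(2\pi T+1/r_+)$. In seven dimensions we also show that, for every non-zero choice of the two couplings, a Kerr-AdS black hole remains an exact solution if and only if it rotates in at most one plane.

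\section{Introduction}

Gravitational Chern-Simons terms exist in dimensions $D=4k+3$, and in holography they encode the gravitational anomaly of the boundary theory. In three dimensions \cite{djt} their effect on the BTZ black hole is well understood. The metric still solves the field equations, and its thermodynamic quantities are shifted by known amounts \cite{kl}.

Much less is known for $D\ge7$. L\"u and Pang \cite{lp} studied the seven-dimensional theory with its two topological terms, and showed that static spherically-symmetric black holes are unaffected. Bonora {\it et al.}\ \cite{bonora} extended this to black holes with at least two vanishing angular momenta. For the single-trace term in $D=7$ with no cosmological constant, they found that the doubly-rotating Myers-Perry metric is not a solution. They also evaluated the Chern-Simons entropy term \cite{tachikawa} on the general Myers-Perry metric. The full entropy correction requires the change of the horizon area as well, and they obtained it for three equal and small angular momenta. For large AdS black holes, Azeyanagi {\it et al.}\ \cite{alnr} treated arbitrary Chern-Simons terms at leading order in the fluid/gravity expansion. They recovered the field-theory replacement rule $\Tr\Theta^{2j}\to2(2\pi T)^{2j}$ of \cite{rule}, where $\Theta$ is the curvature 2-form. Recently, the eight-derivative M-theory corrections were studied for Kerr-AdS$_7$ with three equal rotations \cite{bg}. For general rotation the parity-even quadratic curvature corrections are known \cite{lulu}, but we know of no corresponding result for the topological terms.

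In this paper we obtain that result. Let $D=2n+1$ with $n$ odd, and let $P(\Theta)$ be the polynomial in the traces $\Tr\Theta^{2j}$ that defines the Chern-Simons term. Consider the Kerr-AdS black hole with AdS radius $1/g$, horizon radius $r_+$ and rotation parameters $a_1,\dots,a_n$. At fixed temperature $T$ and angular velocities $\Omega_i$, the first-order correction to its Gibbs free energy is
\begin{equation}\label{main}
\delta G=\frac{(2\pi)^n}{16\pi G_N}\,\cV\,\cP\,,\qquad
\cV=\prod_{i=1}^n\frac{a_i\,(r_+^2+a_i^2)}{(1-g^2a_i^2)\,r_+^2}\,,
\end{equation}
where $\cP$ is obtained from $P(\Theta)$ by the substitution
\begin{equation}\label{subst}
\Tr\Theta^{2j}\ \longrightarrow\
2\Big(2\pi T+\frac1{r_+}\Big)^{2j}+2(-1)^j\sum_{i=1}^n\Omega_i^{2j}\,.
\end{equation}
No expansion in the temperature or in the rotation is involved.

The derivation uses equivariant localization \cite{bvab} on a manifold of one dimension higher. This strategy has recently been used for the actions of supersymmetric solutions \cite{susyloc}. Our black holes are not supersymmetric, and a non-trivial integral over the spacetime remains after localization. The new observation is that the principal Killing-Yano tensor has an equivariantly closed extension. This reduces the remaining integral to the residues of a single rational function.

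In section 2 we set up the theory and its Euclidean action. In section 3 we derive (\ref{main}), check it in known limits, and use it to decide which Kerr-AdS metrics are exact solutions. Section 4 contains our conclusions.

\section{The theory}

The action is
\begin{equation}\label{action}
\mathcal S=\frac1{16\pi G_N}\Big(\int(R-2\Lambda)\,{\rm vol}+\int L_P\Big)\,,\qquad
dL_P=P(\Theta)\,,
\end{equation}
with $\Lambda=-n(2n-1)g^2$ and $g\ge0$. Here $P$ is any real polynomial in the $\Tr\Theta^{2j}$ that is homogeneous of degree $n+1$ in $\Theta$. We take $n\ge3$ unless stated otherwise. The theory of \cite{lp} has $n=3$ and
\begin{equation}\label{P7}
P=\tilde\mu\,(\Tr\Theta^2)^2+\tilde\nu\,\Tr\Theta^4\,.
\end{equation}
The orientation is $dt\wedge\prod_i(d\rho_i\wedge d\phi_i)$, where $(\rho_i,\phi_i)$ are polar coordinates in the asymptotic planes of rotation. Reversing it changes the sign of $P$. For a list of numbers $y=(y_1,y_2,\dots)$, we write $P[y]$ for the value of $P$ on an antisymmetric matrix with those skew-eigenvalues, that is, for $\Tr\Theta^{2j}\to2(-1)^j\sum y^{2j}$.

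Define a matrix of $2n$-forms $\Sigma$ by $\delta P=\Tr(\delta\Theta\wedge\Sigma)$, and a tensor $s^{abc}$ by $dx^a\wedge\Sigma^{bc}=s^{abc}\,{\rm vol}$. Then \cite{lp,alnr}
\begin{equation}\label{var}
\delta\!\int L_P=\int\Tr(\delta\Gamma\wedge\Sigma)=\int C^{ab}\delta g_{ab}\,{\rm vol}\,,\qquad
C^{ab}=\nabla_c\,s^{(ab)c}\,,
\end{equation}
and the field equations are $R^{ab}-\frac12Rg^{ab}+\Lambda g^{ab}=C^{ab}$. An Einstein metric with cosmological constant $\Lambda$ is therefore a solution precisely when $C^{ab}=0$.

Let $e^a$ be an orthonormal frame, let $\ee$ be the matrix of 2-forms $\ee^{ab}=e^a\wedge e^b$, and write
\begin{equation}\label{weyl}
\Theta=-g^2\ee+w\,.
\end{equation}
We have $\ee^2=0$, and the first Bianchi identity gives $\ee\,w=w\,\ee=0$. Hence $\Theta^j=w^j$ for $j\ge2$. The only term of $\Sigma$ in which $\ee$ survives is a scalar form times $\ee$. Its contribution to $s^{abc}$ is totally antisymmetric and drops out of $C^{ab}$. So $C^{ab}$ can be computed with $\Theta$ replaced by $w$. For a black hole $w=O(r^{-2n})$ in an orthonormal frame, and thus $C^{ab}=O(r^{-2n^2})$. In particular, the topological terms change neither the AdS radius nor the expressions for the asymptotic charges \cite{bonora,alnr}.

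Since the Einstein action is stationary on the uncorrected solution, the first-order change of the free energy at fixed $T$ and $\Omega_i$ is given by the new term evaluated on that solution \cite{rs}. As in all uses of this method, we assume that the corrected black hole exists in perturbation theory. Set $t=-\ii\tau$ and $\beta=1/T$. Let $M\simeq\mathbb R^2\times S^{2n-1}$ be the Euclidean black hole, and let $M_0\simeq S^1\times\mathbb R^{2n}$ be the vacuum with the same $\beta$ and $\Omega_i$. Measuring the free energy from the vacuum, we have
\begin{equation}\label{dGK}
\delta G=-\frac{\ii K}{16\pi G_N\beta}\,,\qquad
K=\int_M L_P-\int_{M_0}L_P\,.
\end{equation}

To define $K$ covariantly, we switch off the mass parameter of $M$ smoothly in a distant shell $R<r<2R$, so that the two metrics agree for $r>2R$. The result will be independent of $R$. We cut both spaces at $r=3R$, deform them in the same way into products near the cut, and glue. This gives the boundary of the ball $\cB=B^2\times B^{2n}\subset\mathbb C^{n+1}$. With the complex orientation, $\partial\cB=M_0\cup(-M)$, and so
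\begin{equation}
K=-\int_{\cB}P(\Theta)\,.
\end{equation}
Here we may use any metric on $\cB$ that is a product near the boundary. Another filling would change $K$ by a real constant, which only affects the phase of the partition function.

The isometry group $U(1)^{n+1}$ extends to $\cB$, where it shifts the phases $\varphi_A$, $A=0,\dots,n$, of the complex coordinates. We choose an invariant metric and a Killing vector $\xi=\sum_A\epsilon_A\partial/\partial\varphi_A$ with all $\epsilon_A\neq0$. Let $\cD$ be the covariant exterior derivative, and set
\begin{equation}
N_{ab}=-\nabla_a\xi_b\,,\qquad \cR=\Theta+N\,,\qquad d_\xi=d+\iota_\xi\,.
\end{equation}
The Killing identity $\cD N=-\iota_\xi\Theta$ and the second Bianchi identity give $(\cD+\iota_\xi)\cR=0$, so $d_\xi P(\cR)=0$. If $\eta$ is an invariant 1-form, defined away from the origin, with $\iota_\xi\eta=1$, then
\begin{equation}
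P(\cR)=d_\xi\Big(\frac{\eta\wedge P(\cR)}{1+d\eta}\Big)\,.
\end{equation}
Following \cite{bvab}, we remove a small ball around the origin and apply Stokes' theorem. On the small sphere $\int\eta\wedge(d\eta)^n=(2\pi)^{n+1}/\prod_A\epsilon_A$, and at the origin $P(N)=P[\epsilon]$. Since $n$ is odd, we obtain
\begin{equation}\label{loc}
K=-\frac{(2\pi)^{n+1}P[\epsilon]}{\prod_A\epsilon_A}+E(M)-E(M_0)\,,\qquad
E=\int\frac{\eta\wedge P(\cR)}{1+d\eta}\,.
\end{equation}
Any invariant $\eta$ on $\partial\cB$ with $\iota_\xi\eta=1$ extends inwards by a partition of unity. If $\eta$ is the same on $M$ and $M_0$ for $r>2R$, those regions cancel in (\ref{loc}).

\section{Solutions}

\topic{Kerr-AdS metrics}

The Kerr-AdS black hole \cite{glpp} has parameters $m$ and $a_i$, with $\Xi_i\equiv1-g^2a_i^2>0$. Its horizon is at the largest root of $(1+g^2r^2)\prod_i(r^2+a_i^2)=2mr^2$. In the frame that is static at infinity \cite{gpp},
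\begin{equation}\label{thermo}
\Omega_i=\frac{a_i(1+g^2r_+^2)}{r_+^2+a_i^2}\,,\qquad
\kappa=2\pi T=\sigma-\frac1{r_+}\,,\qquad
\sigma\equiv\sum_{i=1}^n\frac{r_+(1+g^2r_+^2)}{r_+^2+a_i^2}\,.
\end{equation}
In this notation the substitution (\ref{subst}) reads $\cP=P[\ii\sigma,\Omega_1,\dots,\Omega_n]$.

We first work on the Riemannian section, where $a_i=\ii\alpha_i$ and $\Omega_i=\ii\widehat\Omega_i$, with
\begin{equation}
0<\alpha_1<\dots<\alpha_n<\alpha_0\equiv r_+\,.
\end{equation}
After Wick rotation, the form of the metric found in \cite{clp} is
\begin{gather}
ds^2=\sum_{\mu=1}^n\Big(\frac{dx_\mu^2}{Q_\mu}+Q_\mu\theta_\mu^2\Big)+Q_\star\eta^2\,,\qquad
Q_\mu=\frac{X_\mu}{U_\mu}\,,\qquad
Q_\star=\frac{\prod_{i=1}^n\alpha_i^2}{\prod_\mu x_\mu^2}\,,\label{metric}\\
U_\mu=\prod_{\nu\ne\mu}(x_\mu^2-x_\nu^2)\,,\qquad
X_\mu=\frac{1+g^2x_\mu^2}{x_\mu^2}\prod_{i=1}^n(x_\mu^2-\alpha_i^2)-2m\,\delta_{\mu n}\,.\nonumber
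\end{gather}
Here $x_n=r\ge r_+$, and $\alpha_\mu\le x_\mu\le\alpha_{\mu+1}$ for $\mu<n$. With $b_A=\prod_{B\ne A}(\alpha_A^2-\alpha_B^2)$, the 1-forms are
\begin{equation}\label{forms}
\theta_\mu=\sum_{A=0}^n\alpha_A^2\prod_{\nu\ne\mu}(\alpha_A^2-x_\nu^2)\,\frac{d\varphi_A}{\epsilon_Ab_A}\,,\qquad
\eta=\sum_{A=0}^n\prod_{\nu}(\alpha_A^2-x_\nu^2)\,\frac{d\varphi_A}{\epsilon_Ab_A}\,,
\end{equation}
where
\begin{equation}\label{eps}
\epsilon_0=\kappa\,,\qquad
\epsilon_i=g^2\alpha_i-\widehat\Omega_i=-\frac{\alpha_i\,\Xi_i}{r_+^2-\alpha_i^2}\,.
\end{equation}
The Killing coordinates of \cite{clp} correspond to $\psi_k=(-1)^k\sum_A\alpha_A^{2n-2k}\varphi_A/(\epsilon_Ab_A)$. The vector $\partial_{\varphi_A}$ vanishes on a face $x_\mu=\alpha_A$, and there $\theta_\mu(\partial_{\varphi_A})=2/\partial_\mu Q_\mu$. Hence each $\varphi_A$ has period $2\pi$. In terms of the static frame, $\varphi_0=\kappa\tau$ and $\varphi_i=\phi_i-\Omega_it$.

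The vacuum $M_0$ is given by the same formulae, with the same 1-forms, but with $m=0$ and $r\ge\alpha_n$. In the shell we let $m$ depend on $r$. Define $\omega_\mu=dx_\mu\wedge\theta_\mu$. At the centre $x_\mu=\alpha_\mu$ of $M_0$ we have $\eta=d\tau$ and $\omega_\mu=\rho_\mu d\rho_\mu\wedge d\varphi_\mu$, so $\eta\wedge\omega_1\wedge\dots\wedge\omega_n$ is positively oriented.

We use the $\eta$ and $\epsilon_A$ of (\ref{forms}) and (\ref{eps}) in (\ref{loc}). This is allowed because $\eta$ is smooth on $M$ and $M_0$, and because $\sum_A\alpha_A^{2k}/b_A=\delta_{kn}$ for $0\le k\le n$ gives
\begin{equation}
\iota_\xi\eta=\iota_\xi\theta_\mu=1\,,\qquad \iota_\xi\omega_\mu=-dx_\mu\,.
\end{equation}

\topic{The equivariant curvature}

For arbitrary functions $X_\mu(x_\mu)$, the metric (\ref{metric}) has the principal Killing-Yano tensor $h=\sum_\mu x_\mu\omega_\mu$, which obeys \cite{fkk}
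\begin{equation}\label{cky}
\cD h_{ab}=e_a\xi_b-e_b\xi_a\,.
\end{equation}
The right-hand side is $-\iota_\xi\ee_{ab}$, and $\cD\ee=0$. Therefore
\begin{equation}\label{closed}
(\cD+\iota_\xi)(h+\ee)=0\,,
\end{equation}
which is the same equation as that obeyed by $\cR$. We now use this to express $P(\cR)$ in terms of $h+\ee$. It suffices to work in the interior of the coordinate ranges, where the $x_\mu$ are distinct and non-zero.

The $\omega_\mu$ span a Cartan subalgebra $\mathfrak t\subset so(2n+1)$. Let $\mathbb T$ be the corresponding torus of frame rotations. The Lie derivative and the covariant derivative of $h$ along $\xi$ both vanish, so $[N,h]=0$ and $N\in\mathfrak t$. From $\nabla_a|\xi|^2=-2N_{ab}\xi^b$, the skew-eigenvalues of $N$ are $y_\mu=-\frac12\partial_\mu|\xi|^2$. By partial fractions,
\begin{equation}
|\xi|^2=\sum_\mu Q_\mu+Q_\star
=1+g^2\Big(\sum_\mu x_\mu^2-\sum_{i=1}^n\alpha_i^2\Big)-\frac{2m}{U_n}\,.
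\end{equation}
Wherever $m$ is constant we thus have, for $\nu<n$,
\begin{equation}\label{y}
y_\nu=-g^2x_\nu+\frac{2m}{U_n}\,\frac{x_\nu}{r^2-x_\nu^2}\,,\qquad
y_n=-g^2r-\frac{2m}{U_n}\sum_{\nu<n}\frac{r}{r^2-x_\nu^2}\,.
\end{equation}

The curvature of (\ref{metric}) was computed in \cite{hhoy}. What we need follows quickly from (\ref{cky}). Applying $\cD$ to it gives $[\Theta,h]=[\ee,N]$. Since ${\rm ad}\,h$ is invertible on $\mathfrak t^\perp$, this fixes the $\mathfrak t^\perp$ components of $\Theta$, and they contain no $\omega_\mu$. By the pair symmetry of the Riemann tensor, the $\mathfrak t$ components $\Theta_\mu$ then contain only the $\omega_\nu$, and $\cD N=-\iota_\xi\Theta$ determines them. The result is
\begin{equation}\label{curv}
\Theta^\perp=({\rm ad}\,h)^{-1}({\rm ad}\,N)\,\ee^\perp\,,\qquad
\Theta_\mu=\sum_\nu\frac{\partial y_\mu}{\partial x_\nu}\,\omega_\nu\,.
\end{equation}
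In other words, the curvature operator is the Hessian of $-\frac12|\xi|^2$, regarded as an invariant function of $h\in so(2n+1)$. In particular it is $\mathbb T$-invariant.

Now let $F(x)=P[y(x)]$, again regarded as an invariant function of $h$. We claim that
\begin{equation}\label{key}
P(\cR)=F(h+\ee)\,,
\end{equation}
where the right-hand side is defined by its terminating Taylor series in $\ee$. Both sides are $d_\xi$-closed, the right-hand side by (\ref{closed}). They have the same 0-form part. Both are $\mathbb T$-invariant forms of even degree, and hence polynomials in the $\omega_\mu$. If they differed, the lowest component of the difference would be $\sum_If_I\omega_I$, where $\omega_I=\prod_{\mu\in I}\omega_\mu$ and the sets $I$ have a fixed size $|I|\ge1$. Closure would give
\begin{equation}
0=\iota_\xi\sum_If_I\omega_I=-\sum_I\sum_{\mu\in I}f_I\,dx_\mu\wedge\omega_{I\setminus\mu}\,.
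\end{equation}
The forms on the right are linearly independent, so every $f_I$ vanishes. This proves (\ref{key}), also within the shell.

\topic{Evaluation of the action}

From (\ref{forms}) we find $d\eta=\sum_\mu(2dx_\mu/x_\mu)\wedge(\eta-\theta_\mu)$. Hence
\begin{equation}
\frac{\eta}{1+d\eta}=\frac{\eta}{1-q}\,,\qquad q=\sum_\mu\frac{2\omega_\mu}{x_\mu}\,.
\end{equation}
Because of the factor $\eta$, we may drop the frame direction along $\eta$ and regard $h+\ee$ as an $so(2n)$ matrix. There $h$ is invertible, and $\Tr(h^{-1}\ee)^k=(-1)^{k-1}q^k$. Expanding $\det=\exp\Tr\log$ gives $\det(h+\ee)=\det h/(1-q)$, with $\det h=\prod_\mu x_\mu^2$. Together with (\ref{key}), this yields
\begin{equation}\label{EH}
E=\int\frac{\eta}{\prod_\mu x_\mu^2}\wedge H(h+\ee)\,,\qquad H=F\prod_\mu x_\mu^2\,.
\end{equation}

By Taylor's formula, the coefficient of $\omega_1\wedge\dots\wedge\omega_n$ in $H(h+\ee)$ is ${\rm Pf}(\partial/\partial h)H$. We evaluate it with Harish-Chandra's theorem \cite{hc}. This states that, for an invariant polynomial $p$ and a locally invariant function $H$ on a semisimple Lie algebra,
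\begin{equation}
p(\partial)H=\Delta^{-1}\,p|_{\mathfrak t}(\partial)\,(\Delta\,H|_{\mathfrak t})
\end{equation}
at regular points of $\mathfrak t$, where $\Delta$ is the product of the positive roots. For $so(2n)$ we have $\Delta=\prod_{\mu>\nu}(x_\mu^2-x_\nu^2)$ and ${\rm Pf}|_{\mathfrak t}=x_1\cdots x_n$. The coefficient is therefore $\Delta^{-1}\partial_1\cdots\partial_n(\Delta H)$.

We also need the measure. The coefficients in (\ref{forms}) are the values at $z=\alpha_A^2$ of the $n+1$ polynomials $\prod_\nu(z-x_\nu^2)$ and $z\prod_{\nu\ne\mu}(z-x_\nu^2)$. Their values at $z=0,x_1^2,\dots,x_n^2$ form a diagonal matrix, which shows that their coefficient matrix has determinant $\pm\Delta\prod_\mu x_\mu^2$. Let $\Delta_\alpha=\prod_{A<B}|\alpha_A^2-\alpha_B^2|$, so that $\prod_A|b_A|=\Delta_\alpha^2$. Then
\begin{equation}
\eta\wedge\omega_1\wedge\dots\wedge\omega_n
=\frac{\Delta\prod_\mu x_\mu^2}{\Delta_\alpha\,|\prod_A\epsilon_A|}\,d^nx\,d^{n+1}\varphi\,.
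\end{equation}
The integrand of (\ref{EH}) is thus a total derivative in every variable:
\begin{equation}\label{total}
E=\frac{(2\pi)^{n+1}}{\Delta_\alpha\,|\prod_A\epsilon_A|}
\int d^nx\ \partial_1\cdots\partial_n\Big(\Delta\,F\prod_\mu x_\mu^2\Big)\,.
\end{equation}

Only the corners of the coordinate box contribute. Those at $r=2R$ cancel between $M$ and $M_0$, and those with two equal $x_\mu$ have $\Delta=0$. There remain $n+1$ corners. At the corner labelled $A$, the $x_\mu$ take all the values $\alpha_B$ with $B\ne A$, and $\Delta=\Delta_\alpha/|b_A|$. The corner $A=i\ge1$ lies on the horizon of $M$. It involves $i$ lower limits, and $b_i$ has sign $(-1)^{n-i+1}=(-1)^i$. The corner $A=0$ is the centre of $M_0$. It involves $n$ lower limits, enters (\ref{loc}) with a further minus sign, and has $b_0>0$. Every corner therefore has weight $1/b_A$. Using $\prod_A\epsilon_A<0$, we obtain
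\begin{equation}\label{corners}
K=-\frac{(2\pi)^{n+1}\prod_A\alpha_A^2}{\prod_A\epsilon_A}
\Big(\frac{P[\epsilon]}{\prod_A\alpha_A^2}+\sum_{A=0}^n\frac{F_A}{\alpha_A^2\,b_A}\Big)\,,
\end{equation}
where $F_A$ is the value of $F$ at the corner $A$.

The $n+2$ numerators in (\ref{corners}) are values of a single polynomial. Define
\begin{equation}
Y_0(z)=\Big(1-\frac z{r_+^2}\Big)\sigma-\frac1{r_+}\,,\qquad
Y_i(z)=\Big(1-\frac z{r_+^2}\Big)\widehat\Omega_i-g^2\alpha_i\,,
\end{equation}
and let $f(z)$ be the result of substituting in $P$
\begin{equation}\label{f}
\Tr\Theta^{2j}\ \longrightarrow\ 2(-1)^j\Big(\sum_{A=0}^nY_A(z)^{2j}-\frac{z^j}{r_+^{4j}}\Big)\,.
\end{equation}
We evaluate $f$ at three kinds of points.
\begin{itemize}
\item At $z=0$ we have $Y_0=\epsilon_0$ and $Y_i=-\epsilon_i$. So $f(0)=P[\epsilon]$.
\item At $z=r_+^2$, the term with $Y_0=-1/r_+$ cancels the last term of (\ref{f}). The remaining $Y_i=-g^2\alpha_i$ are the values of (\ref{y}) at the centre of $M_0$. So $f(\alpha_0^2)=F_0$.
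\item At $z=\alpha_i^2$, the term with $Y_i=\alpha_i/r_+^2$ cancels the last term of (\ref{f}). At the corner $i$ we have $2m/U_n=(1+g^2r_+^2)(1-z/r_+^2)$. Then (\ref{y}) shows that $y_n=-Y_0$, and that the other $y_\nu$ are the $Y_l$ with $l\ne0,i$. So $f(\alpha_i^2)=F_i$.
\end{itemize}
The bracket in (\ref{corners}) is therefore the sum of the residues of
\begin{equation}
\frac{f(z)}{z\prod_{A=0}^n(z-\alpha_A^2)}\,.
\end{equation}
Since $f$ has degree at most $n+1$, this sum equals the coefficient of $z^{n+1}$ in $f$. The last term of (\ref{f}) has too low a degree to contribute, so the coefficient is $r_+^{-2n-2}P[\sigma,\widehat\Omega_1,\dots,\widehat\Omega_n]$. Inserting (\ref{eps}), we arrive at
\begin{equation}\label{K}
K=(2\pi)^n\beta\ P[\sigma,\widehat\Omega_1,\dots,\widehat\Omega_n]\,
\prod_{i=1}^n\frac{\alpha_i(r_+^2-\alpha_i^2)}{\Xi_i\,r_+^2}\,.
\end{equation}

It remains to continue to real rotation. For any parameter $p\in\{r_+,a_i\}$, equation (\ref{var}) gives
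\begin{equation}\label{dK}
\frac{\partial K}{\partial p}=\int_MC^{ab}\,\frac{\partial g_{ab}}{\partial p}\,{\rm vol}\,.
\end{equation}
Here we have sent $R\to\infty$. The vacuum has $C^{ab}=0$, and the shell contributes at most $O(R^{2n+1-2n^2})$. The derivative is taken at fixed $r/r_+$, $\varphi_A$ and direction cosines on $S^{2n-1}$. In these coordinates the metric is analytic in the parameters for $\kappa\ne0$, also where the $a_i$ coincide or vanish. Hence (\ref{K}) and (\ref{dK}) hold for the complex Euclidean metrics with real $a_i$. Setting $\alpha_i=-\ii a_i$ and $\widehat\Omega_i=-\ii\Omega_i$ in (\ref{dGK}) produces the phase $(-\ii)^{1+n+(n+1)}=1$. This establishes (\ref{main}).

\topic{Checks}

First, the steps from (\ref{loc}) to the residue sum do not use the degree of $P$. If the degree is less than $n+1$, as for $P=1$ or $P=\Tr\Theta^2$ in $D=7$, then $P(\cR)$ has no top form on $\cB$ and the total must vanish. It does, because $f$ then has no $z^{n+1}$ term. This tests the relative signs and normalizations in (\ref{corners}) for general $r_+$ and $a_i$.

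Second, (\ref{K}) also applies for $n=1$. With $P=\lambda\Tr\Theta^2$, equation (\ref{main}) becomes
\begin{equation}
\delta G=\frac{\lambda\,\Omega}{4G_N}\Big(1+\frac{(2\pi T)^2}{g^2-\Omega^2}\Big)\,.
\end{equation}
This is the parity-odd part of the BTZ free energy relative to global AdS$_3$, with the known value $|c_L-c_R|=6|\lambda|/G_N$ \cite{kl}. The first term correctly accounts for the angular momentum of the vacuum.

Third, for $g\ne0$ and $r_+\to\infty$ we have $\Omega_i\to g^2a_i$, and
\begin{equation}
\delta G\simeq\frac{(2\pi)^n}{16\pi G_N}\prod_{i=1}^n\frac{\Omega_i}{g^2-\Omega_i^2}\
P\Big|_{\Tr\Theta^{2j}\to2(2\pi T)^{2j}}\,.
\end{equation}
Up to the choice of orientation, this is the free energy that the replacement rule \cite{alnr,rule} assigns to a rigidly rotating fluid on the sphere.

We also note that the Chern-Simons entropy term of the Myers-Perry metric, equation (33) of \cite{bonora}, can be written up to sign as $(2\pi)^4\cV\,\partial_\sigma\cP/(16\pi G_N)$, with $\tilde\mu=g=0$. It is only one part of the entropy correction, but it involves the same $\cV$ and $\sigma$.

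\topic{Black holes that remain exact solutions}

If two of the $a_i$ vanish, then $C^{ab}=0$ \cite{bonora}. For general $P$ this can be seen as follows. The metric has an $O(4)$ isometry with isotropy group $O(3)$. An $SO(3)$-invariant symmetric tensor is even under $-1\in O(3)$. This element reverses the orientation, so $C^{ab}$ is also odd under it and must vanish.

We now turn to the converse, which involves no perturbation theory. Suppose that $C^{ab}=0$ for some $m\ne0$ and some $a_i$, at most one of which is zero.

We first show that $C^{ab}=0$ for all $m$ at these $a_i$. By (\ref{curv}), the tensor $w$ in (\ref{weyl}) is $m$ times the Hessian of $1/U_n$. This Hessian is an equivariant function of $h$ that contains no parameters, and it stays regular when the $a_i$ coincide or vanish. The chain rule and (\ref{cky}) then give
\begin{equation}
C^{ab}=m^n\,\mathcal L^{abc}(h)\,\xi_c\,,
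\end{equation}
where $\mathcal L$ is equivariant and independent of $m$. Write $\xi=\xi_\parallel+\xi_\perp$, with $\xi_\parallel$ in the plane of $\omega_n$. In the orthonormal frame, $m$ enters $h$ and $\xi$ only through the length $\sqrt{Q_n}$ of $\xi_\parallel$. Rotations of this plane, which are boosts in Lorentzian signature, leave $h$ fixed. Under them $\mathcal L\,\xi_\perp$ has weight zero, while $\mathcal L\,\xi_\parallel$ has weights $\pm1$. The two terms must therefore vanish separately, and neither condition involves $m$.

It follows from (\ref{dK}) that all first derivatives of $\beta\,\cV\,\cP$ vanish at these $a_i$, for all large $r_+$. If exactly one $a_i$ is zero, the derivative with respect to it gives $\cP=0$. If none is zero, then $\beta\,\cV\,\cP$ is independent of $r_+$. By (\ref{thermo}) it is also an odd rational function of $r_+$, so again $\cP=0$. In both cases, $\cP$ must vanish identically in $r_+$.

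At large $r_+$ we have $\Omega_i/\sigma=a_i/(nr_+)+O(r_+^{-3})$. So in any dimension this is impossible if $P$ is non-zero under $\Tr\Theta^{2j}\to2$, for example if $P$ is a single product of traces. For the seven-dimensional theory (\ref{P7}),
\begin{equation}
\frac{\cP}{2\sigma^4}=2\tilde\mu+\tilde\nu-\frac{4\tilde\mu\,(a_1^2+a_2^2+a_3^2)}{9r_+^2}+O(r_+^{-4})\,,
\end{equation}
which vanishes identically only if $\tilde\mu=\tilde\nu=0$. We conclude that {\it for any $(\tilde\mu,\tilde\nu)\ne(0,0)$ and $\Lambda\le0$, a seven-dimensional Kerr-AdS or Myers-Perry black hole solves the full field equations if and only if at most one $a_i$ is non-zero}.

\topic{Thermodynamics in seven dimensions}

For the theory (\ref{P7}), the result (\ref{main}) reads
\begin{equation}\label{G7}
\delta G=\frac{\pi^2}{G_N}
\Big[2\tilde\mu\Big(\sigma^2-\sum_i\Omega_i^2\Big)^2+\tilde\nu\Big(\sigma^4+\sum_i\Omega_i^4\Big)\Big]
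\prod_{i=1}^3\frac{a_i(r_+^2+a_i^2)}{\Xi_i\,r_+^2}\,.
\end{equation}
The term that descends from eleven dimensions has $\tilde\nu=-4\tilde\mu$ \cite{lp}. By the first law, the entropy at fixed mass and angular momenta changes by $-\delta G/T$. The mass at fixed entropy and angular momenta changes by $\delta G$. We mention four consequences.

A black hole with $\Omega_3=0$ acquires an angular momentum in the third plane,
\begin{equation}
J_3=-\frac{\partial\,\delta G}{\partial\Omega_3}
=-\frac{\pi^2a_1a_2\,(r_+^2+a_1^2)(r_+^2+a_2^2)}{2G_N\,\Xi_1\Xi_2\,r_+^2(1+g^2r_+^2)}\ \cP\Big|_{a_3=0}\,.
\end{equation}

For the second Pontryagin form, $\tilde\nu=-2\tilde\mu$, the leading-order replacement rule gives zero. The bracket in (\ref{G7}) is then $-4\tilde\mu\,(\sigma^2\sum_i\Omega_i^2-\sum_{i<j}\Omega_i^2\Omega_j^2)$. This term therefore does contribute, starting at order $T^2$ for large AdS black holes.

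The correction has a finite limit as $T\to0$, where $\sigma=1/r_+$. Provided that perturbation theory remains valid there, this limit is the shift of the extremal mass. For $g=0$ and three equal rotations, extremality means $a^2=2r_+^2$, and
\begin{equation}
\delta M_{\rm ext}=\frac{4\pi^2\,(6\tilde\mu+31\tilde\nu)}{G_N\,a}\,.
\end{equation}

Finally, $C^{ab}$ is analytic in the $a_i$ and vanishes whenever two of them do, so it is $O(a^{n-1})$. Since the action is stationary on the corrected solution, the terms of higher order in the couplings are $O(a^{2n-2})$. In seven dimensions the leading parity-odd term of the free energy,
\begin{equation}
\frac{81\pi^2}{G_N}\,(2\tilde\mu+\tilde\nu)\,r_+^2(1+g^2r_+^2)\,\Omega_1\Omega_2\Omega_3\,,
\end{equation}
therefore receives no corrections at any higher order in $\tilde\mu$ and $\tilde\nu$.

\section{Conclusions}

We have evaluated the gravitational Chern-Simons action on the general Kerr-AdS black hole, for every anomaly polynomial and in every dimension $4k+3$. The resulting free energy (\ref{main}) extends the high-temperature replacement rule to black holes of any size and rotation. The same formula shows that in the seven-dimensional theory of \cite{lp}, the static and singly-rotating black holes are the only members of the Kerr-AdS family that are left unmodified, however the two couplings are tuned.

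The value of the action and the classification of unmodified black holes are exact statements. The thermodynamic interpretation is perturbative and assumes that the corrected metrics exist. We have not constructed them, and (\ref{main}) provides a test for any such construction. It would be interesting to include electric charges and mixed Chern-Simons terms, and to understand the combination $2\pi T+1/r_+$ in the dual field theory.

\end{document}
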